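\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RLN}{\bbR_{\rm LN}}
\newcommand{\RLP}{\bbR_{\rm LN,PF}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\vspace*{1.5cm}
\begin{center}
{\LARGE\textbf{Complexity and the Rank of the Gauge Group}}\\[.4cm]
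{\Large\textbf{-- Matching bounds for Seiberg-Witten theory --}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
\noindent
A bound on complexity constrains effective field theories only if one can show that some theories have no simple description. We prove such a statement for pure $\mathcal N=2$ super-Yang-Mills theory with gauge group $SU(N)$. Let $\cF_N$ be the least format, in the effectively o-minimal structure $\RLP$, of the exact gauge couplings on the smooth Coulomb branch. We show that $(N-1)(2N-3)<\cF_N\le CN^2$ for all $N\ge3$, with an absolute constant $C$. This establishes the growth expected by Carrascal, Ellen, Grimm and Prieto, who treated $SU(2)$, and shows that it is exactly quadratic. The upper bound includes the approach to every singular locus. The lower bound holds for all descriptions and all duality frames, even for one coupling on an arbitrarily small open set. For $SU(2)$ we lower the known format from $54$ to $35$ and prove that Pfaffian functions alone cannot define the coupling.
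\end{abstract}

\clearpage
\tableofcontents
\newpage
\parskip=.2cm

\section{Introduction}

Tame geometry makes it possible to ask how much information a physical theory contains. The proposal that effective theories are definable in o-minimal structures \cite{Grimm} has grown into a program that attaches numerical complexities to couplings and observables \cite{GSV,GV}. These complexities are conjectured to be uniformly bounded on the quantum gravity landscape at fixed cutoff \cite{GPV}; see \cite{vV} for a recent account. To exclude a theory on such grounds one must know that \emph{all} of its descriptions are complicated. In this work we prove a result of this kind for four-dimensional $\mathcal N=2$ pure super-Yang-Mills theory, and show that it is optimal up to a constant factor.

Our measure of complexity is the format $\cF$ of Binyamini's structure $\RLP$, which is generated by Log-Noetherian (LN) functions and the Pfaffian functions over them, and which contains period maps \cite{Bin}. Carrascal, Ellen, Grimm and Prieto \cite{CEGP} applied it to the Seiberg-Witten solution \cite{SW} for $SU(2)$. Using six discs, they described the coupling on the whole Coulomb branch with format $54$. For $SU(N)$ they expected a growth at least as fast as $N^2$, and left the question open. We are not aware of an earlier bound, from above or from below, by a power of $N$.

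The Coulomb branch of the $SU(N)$ theory has complex dimension $r=N-1$. The couplings $\tau_{ij}(u)$ form the period matrix of a curve of genus $r$ \cite{KLYT,AF}, and a duality frame is a symplectic basis of its homology. Let $\cF_N$ be the least format of the graph of $u\mapsto\tau(u)$ over the complement of the singular locus, where the frame may be chosen freely at each point. Our main result, theorem~\ref{thm:main}, is
\begin{equation}\label{eq:main}
 (N-1)(2N-3)\;<\;\cF_N\;\le\;C\,N^2\qquad (N\ge3)\,,
\end{equation}
with $C$ independent of $N$. In rank one we find $\cF_2\le35$.

Neither inequality follows by extending the $SU(2)$ computation. A chain for the full period matrix already has of order $N^3$ equations. For the upper bound we keep the separation into holomorphic and logarithmic parts used in \cite{Bin,CEGP}, but apply it to integrals along short paths, and we compress the coefficients of their differential equations. For the lower bound it does not suffice to count the $O(N^2)$ algebraically independent periods, because a formula of format $\cF$ may combine exponentially many functions through arbitrary quantifiers. We show instead that the symplectic monodromy cannot be shared among the ingredients of a formula. One chain must carry all of it, and this forces at least $2r-1$ non-trivial equations in each of at least $r$ directions.

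The second argument builds on several earlier ideas. Non-definability results have been obtained from model completeness and functional transcendence by Bianconi \cite{Bia}, and later in \cite{Wil,McC}. Our use of differential forms goes back to Ax \cite{Ax} and, for principal connections, to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Differential-algebraic obstructions to being Pfaffian appear in \cite{Fre,Kes,FJN}. What we add is an obstruction that applies to arbitrary non-linear chains, counts their equations, and persists in the Pfaffian closure.

The paper has the following structure. Section~\ref{sec:tame} fixes the format and states the results from tame geometry that we use. In section~\ref{sec:upper} we prove the upper bound for all hyperelliptic curves. In section~\ref{sec:SW} we turn to Seiberg-Witten theory, prove the lower bound, and revisit $SU(2)$. We conclude in section~\ref{sec:concl}. Two technical steps are carried out in appendices~\ref{app:chain} and~\ref{app:def}.

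\section{Tameness and effective o-minimality}\label{sec:tame}

In this section we collect the necessary background. We follow the conventions of \cite{CEGP} for the format, so that our numbers can be compared with theirs. All constants implied by $O(\cdot)$ are absolute.

\subsection{Log-Noetherian complexity}

\paragraph{Cells and chains.} An LN cell $\cC$ is built one complex coordinate at a time. Each fiber is a point, a disc $D(\varrho)$ of constant radius, or a punctured disc $D_\circ(\varrho)$ or annulus whose radii are non-vanishing LN functions of the earlier coordinates. We discard point fibers. We set $D_l=\varrho\,\partial_{z_l}$ for a disc and $D_l=z_l\partial_{z_l}$ otherwise, and in the second case we call $z_l$ \emph{logarithmic}. An LN chain consists of bounded holomorphic functions with
\begin{equation}\label{eq:chain}
 D_lF_k=G_{kl}(F_1,\dots,F_L)\,,
\end{equation}
where the $G_{kl}$ are polynomials. Its format is obtained by rounding up
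\begin{equation}\label{eq:format}
 \cF(\cC)+L+\sum_{k,l}\big(\deg G_{kl}+\Vert G_{kl}\Vert\big)+\sup_{k,z}|F_k(z)|\,.
\end{equation}
The norm is the sum of the absolute values of the coefficients, and vanishing $G_{kl}$ do not contribute. An LN function $G(F_1,\dots,F_L)$ costs a further $\deg G+\Vert G\Vert$. A product of $\nu$ discs or punctured discs of radius at most one has $\cF(\cC)=2\nu$. In general $\cF(\cC)$ exceeds the formats of the radii.

As in \cite{Bin}, chains are required to extend to a larger cell $\cC^\delta$, in which all fibers are widened by a factor $1/\delta>1$. As in \cite{CEGP}, the value of $\delta$ is not counted. Our lower bound holds for every $\delta$, and the construction of section~\ref{sec:upper} has $\delta=1/2$.

\paragraph{The Pfaffian extension.} The structure $\RLP$ also contains real solutions of triangular systems $\partial_k\zeta_j=P_{jk}(\zeta_1,\dots,\zeta_j)$ on open cells, and functions $P(\zeta_1,\zeta_2,\dots)$ of them. Here $P_{jk}$ and $P$ are real analytic and definable in $\RLN$, the structure generated by LN functions. The format is the length of the system plus the $\RLN$-formats of the domain, the non-zero $P_{jk}$, and $P$. An LN function is brought into this form by taking the real coordinates as the $\zeta_j$. This adds $13$ to its format on a punctured disc \cite[section 2.4]{CEGP}, and $O(\nu^2)$ on a product of $\nu$ factors.

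\paragraph{Format of formulas.} A polynomial equation or inequality has format equal to its number of symbols $=,>,+,\cdot$ and constants. A conjunction or disjunction of two formulas has the larger of their formats plus one. A negation or a block of existential quantifiers adds one. Two consequences will be important.
\begin{itemize}
\item[(F1)] A conjunction or disjunction of $k$ formulas of format $\cF$ has format at most $\cF+\lceil\log_2k\rceil$.
\item[(F2)] Every LN chain occurring in a formula of format $\cF$ has fewer than $\cF$ non-constant $G_{kl}$. This includes chains that enter through a radius or through the data of a Pfaffian system.
\end{itemize}

\subsection{Existential descriptions of tame sets}\label{sec:cited}

To control arbitrary formulas we need to remove negations without introducing uncontrolled functions. The following two theorems allow this.

\paragraph{Restricted analytic functions.} Let $\Phi$ be a set of real analytic functions, each defined near a compact box, that is closed under partial derivatives. Let $\cR$ be the structure generated by their restrictions to these boxes. By Gabrielov's theorem \cite{Gab}, every set definable in $\cR$ is a finite union of projections of sets
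\begin{equation}\label{eq:basic}
 \{h_1=\dots=h_p=0,\ g_1>0,\dots,g_q>0\}\,.
\end{equation}
Here $h_i,g_j$ are polynomials in the coordinates and in members of $\Phi$, evaluated at tuples of coordinates that the conditions confine to the relevant boxes. Furthermore $\cR$ has analytic cell decomposition. Indeed, by Tamm's theorem \cite{Tamm} the analytic locus of a definable function is its $C^k$ locus for some finite $k$, and is therefore definable.

\paragraph{The Pfaffian closure.} Solutions of triangular systems with data definable in $\cR$ are definable in the Pfaffian closure $\cP(\cR)$. This structure is o-minimal \cite{Spe} and has analytic cell decomposition \cite{LS1}. By the Main Theorem and Corollary~1 of Lion and Speissegger \cite{LS2}, each of its sets is a finite union of projections of sets $S\cap V_k$, where $S$ is definable in $\cR$ and $V_k$ belongs to a nested Rolle leaf
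\begin{equation}\label{eq:nested}
 V_0\supset V_1\supset\dots\supset V_k\,.
\end{equation}
We only need the following part of the definition. The set $V_0$ is a $C^2$ manifold definable in $\cR$. It carries $C^1$ distributions $TV_0=\mathcal D_0\supset\dots\supset\mathcal D_k$, definable in $\cR$, each of codimension one in its predecessor. Each $V_j$ is a manifold with tangent spaces $\mathcal D_j$.

\section{Effective format of hyperelliptic curves}\label{sec:upper}

In this section we consider all curves
\begin{equation}
 y^2=f(x)=\prod_{a=1}^n(x-e_a)\,,
\end{equation}
with $n\ge4$ even and distinct branch points $e_a$. Given a symplectic homology basis, let $\Pi_A,\Pi_B$ be the matrices of periods of $x^{k-1}dx/y$, $1\le k<n/2$, and let $\tau=\Pi_A^{-1}\Pi_B$. Our goal is the following statement.

\begin{proposition}\label{prop:upper}
Symplectic bases can be chosen such that the graph of $f\mapsto\tau$ has format $O(n^2)$. The same bound holds for the periods of $Q(x)dx/y$ with $\deg Q<n$, as functions of the coefficients of $f$ and $Q$.
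\end{proposition}

\subsection{Periods and degenerations}

\paragraph{Picard-Fuchs equations.} For a path from $x'$ to $x''$ that avoids the branch points, define
\begin{equation}
 I_a=\int_{x'}^{x''}\frac{y\,dx}{x-e_a}\,,\qquad \mathbf I=\big(I_1,\dots,I_n,y(x'),y(x'')\big)\,.
\end{equation}
Expanding $Q/f$ in partial fractions gives
\begin{equation}\label{eq:interp}
 \int_{x'}^{x''}\frac{Q\,dx}{y}=\sum_a\frac{Q(e_a)}{f'(e_a)}\,I_a\,.
\end{equation}
The vector $\mathbf I$ satisfies a system of Lauricella type,
\begin{equation}\label{eq:PF}
\begin{split}
 dI_a&=\tfrac12\sum_{b\ne a}(I_a-I_b)\,d\log(e_a-e_b)+y(x'')\,d\log(x''-e_a)-y(x')\,d\log(x'-e_a)\,,\\
 dy(x')&=\tfrac12\,y(x')\sum_a d\log(x'-e_a)\,,
\end{split}
\end{equation}
and likewise for $y(x'')$. The components of $dI_a$ along $e_b$, $x'$ and $x''$ follow by differentiating the integral, and translation invariance fixes the component along $e_a$.

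\paragraph{Cluster trees.} Let $E$ be the set of branch points, ordered lexicographically by real and imaginary part. We call $v\subset E$ a \emph{cluster} if it is $E$, a single point, or satisfies $\diam v\le\dist(v,E\setminus v)/100$. If two clusters overlapped without being nested, each would have at most $1/100$ of the diameter of the other. Hence the clusters form a tree with root $o=E$. We write $v\vee w$ for the lowest common ancestor of two vertices.

Let $c_v$ be the first point of $v$. For an internal vertex set $\zeta_v=(x-c_v)/\diam v$. After an affine change of $x$ we have $x=\zeta_o$. For a child $w$ of $v$ define
\begin{equation}
 \xi_w=\frac{c_w-c_v}{\diam v}\,,\qquad t_w=s_w^2=\frac{\diam w}{\diam v}\,,\qquad s_w\ge0\,,
\end{equation}
so that $\zeta_v=\xi_w+t_w\zeta_w$, with $t_w=0$ for leaves. We also attach to each internal vertex one \emph{marked} leaf with fixed position $\xi=3$. The marked leaves will be the endpoints of our paths. The resulting tree $T$ has fewer than $3n$ vertices.

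The variables of $T$ are the $\xi_w$ of unmarked vertices and the $s_w$ of internal vertices, in both cases with $w\ne o$. Values that arise from a set $E$ with tree $T$ are called \emph{admissible}. For $w$ below $v$, composition gives
\begin{equation}
 \zeta_v=p_{vw}+t_{vw}\,\zeta_w\,,
\end{equation}
where $p_{vw}$ and $t_{vw}$ are polynomials in the variables along the path from $w$ to $v$. A leaf $a$ sits at $x=p_{oa}$, and for two leaves
\begin{equation}\label{eq:hab}
 p_{oa}-p_{ob}=t_{ov}\,h_{ab}\,,\qquad h_{ab}=p_{va}-p_{vb}\,,\qquad v=a\vee b\,.
\end{equation}

At an admissible point we have $|p_{vw}|\le3$, and $|p_{vw}|\le1$ for unmarked $w$. Distinct siblings obey
\begin{equation}\label{eq:sep}
 |t_w|\le\tfrac1{100}|\xi_w-\xi_{w'}|\,,\qquad |\xi_w-\xi_{w'}|\ge101^{-n}\,.
\end{equation}
Only the second inequality for unmarked siblings needs an argument. The set $w\cup w'$ has diameter at most $2|c_w-c_{w'}|$. A set strictly between $w$ and its parent $v$ is not a cluster, so another point of $E$ lies at less than $100$ times its diameter. This point belongs to $v$, since $v$ is a cluster. Adding such points one at a time, we reach $v$ in at most $n-2$ steps, each of which multiplies the diameter by at most $101$.

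\paragraph{Compressing the coefficients.} There are $O(n^2)$ functions $1/h_{ab}$, and each may depend on $O(n)$ variables. Including all of them in a chain would be too expensive. Define the \emph{weight} of a finite family $\cG$ of functions as the sum, over its members, of the number of variables on which they depend. Call a function \emph{short} if it is a polynomial in $\cG$ of degree $O(1)$ and norm $2^{O(n)}$. In appendix~\ref{app:chain} we prove the following.

\begin{lemma}\label{lem:short}
Let $c_0$ be a sufficiently large absolute constant, and $\Delta$ the polydisc of radius $\rho=2^{-c_0n}$ around an admissible point. There is a family $\cG$ of non-constant holomorphic functions on $\Delta$, bounded by $2^{O(n)}$ and of weight $O(n^2)$, such that all first derivatives of its members and of the functions $\log h_{ab}$ are short.
\end{lemma}

\subsection{Format of period maps}

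We now work on such a polydisc $\Delta$. A superscript $0$ denotes values at its center, and $\Delta^*$ is the subset on which no variable $s_w$ vanishes.

\paragraph{Elementary paths.} Let $d_w$ be the distance from $\xi_w^0$ to the nearest sibling. For an internal vertex $v$ consider the region
\begin{equation}
 R_v=\{|\zeta_v|\le4\}\setminus\bigcup_w\,\{|\zeta_v-\xi_w^0|<d_w/4\}\,,
\end{equation}
where $w$ runs over the unmarked children. For large $c_0$, \eqref{eq:sep} shows that throughout $\Delta^*$ each hole contains either one branch point, or the disc $|\zeta_w|\le4$ surrounded by an annulus.

As \emph{elementary paths} we take one loop in $R_v$ around each hole, based at $\zeta_v=3$ and chosen so that these loops generate $\pi_1(R_v)$. For each internal child $w$ we add one path $\gamma_w$ from $\zeta_v=3$ to $\zeta_w=3$, which runs through $R_v$, the annulus and $R_w$. There are $O(n)$ elementary paths. By van Kampen's theorem every loop in $\bbC\setminus E$ is homotopic to a concatenation of them. Since changing the sheet only changes a sign, each period is an integer combination of elementary integrals.

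\paragraph{Isolating the logarithm.} On $R_v$, each factor $x-e_a$ is the square of a monomial in the $s_w$ times a function that is holomorphic and non-zero on $\Delta\times R_v$. Hence integrals along paths in $R_v$, and the values of $y$ at marked points, are single-valued on $\Delta^*$. For the same reason the integral along $\gamma_w$ has no monodromy around $s_{w'}=0$ for $w'\ne w$. When $s_w$ encircles zero, $\gamma_w$ acquires two turns around its annulus. These turns close on the curve and can be moved into $R_v$, so their contribution is single-valued. Every elementary path therefore has
\begin{equation}\label{eq:split}
 \mathbf I=\mathbf I_0+\mathbf I_1\log s_w\,,
\end{equation}
with $\mathbf I_0,\mathbf I_1$ single-valued on $\Delta^*$, and $\mathbf I_1=0$ for loops. Only one logarithm appears, however degenerate the curve is.

By \eqref{eq:PF} and \eqref{eq:hab} we have $d\mathbf I=\mathcal A\,\mathbf I$ with
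\begin{equation}\label{eq:conn}
 \mathcal A=\sum_vM_v\,d\log s_v+\sum_{a,b}M_{ab}\,d\log h_{ab}\,,
\end{equation}
where the $M$'s are constant matrices of norm $n^{O(1)}$. It follows that
\begin{equation}\label{eq:I01}
 d\mathbf I_1=\mathcal A\,\mathbf I_1\,,\qquad d\mathbf I_0=\mathcal A\,\mathbf I_0-\mathbf I_1\,d\log s_w\,.
\end{equation}
The second sum in \eqref{eq:conn} is bounded on $\Delta$ by lemma~\ref{lem:short}. Gronwall's inequality then shows that $\mu\mathbf I_0$ and $\mu\mathbf I_1$ are bounded, where $\mu=\prod_vs_v^{\,k}$ for some integer $k=n^{O(1)}$.

\paragraph{A cover by product cells.} Let $\eta=2^{-c_1n}\le\rho/4$, with $c_1$ to be fixed below. Cover the range $|\xi_w|\le1$ by $O(\eta^{-4})$ discs of radius $\eta^2$. Cover the range $0<s_w\le1$ by $D_\circ(\eta)$ and by $O(\eta^{-2})$ discs of radius $\eta^2$ with centers in $[\eta,1]$. Of the products of these sets we keep those containing an admissible point, and use one such point as the center of $\Delta$. Up to translation each product is an LN cell $\cC$ with $\cC^{1/2}\subset\Delta^*$. There are $n^{O(n)}$ trees, so the total number of cells is $2^{O(n^2)}$.

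\paragraph{LN-format on a cell.} For each elementary path we form a chain on $\cC^{1/2}$ from
\begin{itemize}
\item[(i)] the functions $g-g^0$ with $g\in\cG$;
\item[(ii)] $s_v/\eta$ if $s_v$ is logarithmic, and $\eta/s_v$ otherwise;
\item[(iii)] the entries of $\mu\mathbf I_0$ and $\mu\mathbf I_1$, scaled by a common constant so as to be bounded by one;
\item[(iv)] the constant function $\kappa=n$.
\end{itemize}
Every $D_l$ is either $\eta^2\partial_l$ or $\eta\,(s_l/\eta)\,\partial_l$. A short function is also a polynomial of bounded degree and norm $2^{O(n)}$ in the functions (i). Thus $D_lg$ and $D_l\log h_{ab}$ are polynomials in the chain of bounded degree and norm $2^{O(n)}\eta$, and $|g-g^0|\le2^{O(n)}\eta$. The constants here do not depend on $c_1$, so for large $c_1$ these quantities are at most one. Each function in (ii) is bounded by $2$ and has one non-zero derivative, equal to $s_v/\eta$ or $-\eta(\eta/s_v)^2$.

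Next, $D_l\log s_v$ equals $0$, $1$ or $\eta\,(\eta/s_v)$. By \eqref{eq:conn} and \eqref{eq:I01}, the derivatives of the functions (iii) are polynomials in the chain of bounded degree and norm at most $n^c$, for an absolute integer $c$. Multiplying these polynomials by $(\kappa/n)^c$ leaves their values unchanged and reduces their norms to at most one.

All $G_{kl}$ now have bounded degree and norm. Group (i) has $O(n^2)$ non-zero equations by the weight bound. So has group (iii), which consists of $O(n)$ functions of $O(n)$ variables. The format \eqref{eq:format} is therefore $O(n^2)$.

\paragraph{Global complexity -- assembling the cells.} In each cell the subset where all $s_w$ are real and positive is convex. Transport a symplectic basis over this subset. Its periods are then fixed integer combinations of elementary integrals. By \eqref{eq:interp} and \eqref{eq:split} they are rational expressions in the variables, the LN functions (iii), and real logarithms, which have bounded format.

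The formula for $\tau$ introduces the ordered roots of $f$, determines their tree and the variables $\xi_w,s_w$, selects the first cell containing these variables, and imposes $\Pi_A\tau=\Pi_B$ with the periods of that cell. The tree is determined by testing the $2^n$ subsets of $E$. We break all arithmetic into single operations using auxiliary variables, which are quantified together at the end. What remains is a bounded number of nested conjunctions and disjunctions, each with $2^{O(n^2)}$ terms. By (F1) they add $O(n^2)$ to the format. This proves proposition~\ref{prop:upper}.

\section{Seiberg-Witten theory and its complexity}\label{sec:SW}

Setting the dynamical scale to one, the curve of the pure $SU(N)$ theory is \cite{KLYT,AF}
\begin{equation}\label{eq:SW}
 y^2=P(x)^2-1\,,\qquad P(x)=x^N-\sum_{k=2}^Nu_k\,x^{N-k}\,.
\end{equation}
Let $\cM\subset\bbC^r$, $r=N-1$, be the set of $u$ for which the branch points are distinct. Proposition~\ref{prop:upper} with $n=2N$ gives $\cF_N=O(N^2)$. It also covers the special coordinates $a,a_D$, which are periods of $xP'dx/y$ up to normalization. We now prove the matching lower bound.

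\subsection{Monodromy of the Coulomb branch}

We need two geometric properties of the family \eqref{eq:SW}. The first is proved by the standard argument with vanishing cycles, cf.~\cite[section 4.4]{Del}.

\begin{lemma}\label{lem:geom}
{\rm(a)} The monodromy group is Zariski dense in $Sp(2r,\bbC)$.
{\rm(b)} Each isomorphism class of curves occurs for only finitely many $u\in\cM$.
\end{lemma}

\begin{proof}
(a) At $u=0$ the branch points are $\omega^j$, with $\omega=e^{\pi i/N}$ and $j\in\bbZ/2N$. Let $\delta_j$ be the cycle over the chord from $\omega^j$ to $\omega^{j+2}$. Using a branch of $y$ on the unit disc,
\begin{equation}
 \oint_{\delta_j}\frac{x^{k-1}dx}{y}=2\,\omega^{jk}(\omega^{2k}-1)\int_0^1\frac{x^{k-1}dx}{y}\ne0\,,\qquad 1\le k\le r\,.
\end{equation}
The conjugate differentials give $\omega^{-jk}$. These $2r$ characters of $\bbZ/2N$ are distinct, so the $\delta_j$ span the complex homology. Consecutive chords cross once, whence $\delta_j\cdot\delta_{j+1}=\pm2$.

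Along $P=x^N+1-t^N$, with $t$ decreasing from $1$, the roots of $P-1$ move radially inwards and those of $P+1$ radially outwards. For small $t$ we can exchange two neighboring inner roots along their chord, keeping their sum fixed, while the outer roots hardly move. So the monodromy contains the Picard-Lefschetz transvection along $\delta_j$ for even $j$. The symmetry $P(x)\mapsto-P(\omega x)$ gives odd $j$.

Identify $\mathfrak{sp}(2r)$ with the symmetric square of the homology. The Lie algebra of the Zariski closure contains all $\delta_j^2$. Suppose that it contains ${\rm Sym}^2H$, where $H$ is the span of $\delta_0,\dots,\delta_j$. For $h\in H$, the bracket $[\delta_{j+1}^2,\delta_jh]$ is a non-zero multiple of
$\delta_{j+1}\big((\delta_{j+1}\cdot\delta_j)\,h+(\delta_{j+1}\cdot h)\,\delta_j\big)$.
These elements span $\delta_{j+1}H$, and induction on $j$ proves (a).

(b) The curve determines the branch set in $\mathbb P^1$ up to M\"obius transformations. There are finitely many ways to split this set into the zeros and poles of $(P-1)/(P+1)$, and each determines this function up to a factor. The point $x=\infty$ is one of its finitely many critical points, and the value $1$ there fixes the factor. Finally, only $N$ affine coordinates make $P$ monic without an $x^{N-1}$ term.
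\end{proof}

Choose a basis of the de Rham cohomology that is rational in $u$, begins with $r$ holomorphic differentials, and is symplectic. We scale it so that the full period matrix $Y$ lies in $Sp(2r,\bbC)$. Then $Y$ solves the Gauss-Manin system $dY=AY$, where $A$ is a rational one-form with values in $\fg=\mathfrak{sp}(2r,\bbC)$ and $dA=A\wedge A$. The Zariski closure of the graph of $Y$ is invariant under monodromy. By lemma~\ref{lem:geom}(a), $Y$ is therefore a generic point of $Sp(2r)$ over $\bbC(u)$, and hence over $\bbC(u,\bar u)$. In particular every $\tau_{ij}$ is transcendental over this field.

\subsection{An obstruction to simple descriptions}\label{sec:obstruction}

\paragraph{Contact forms.} Fix a small box $B\subset\cM$ and a base point in it. The complex-valued meromorphic germs in $u,\bar u$ at this point form a field with $2r$ commuting derivations $\partial_i$. Let $K$ be its differential closure \cite{Kol1}. The constants of $K$ are $\bbC$, and every integrable linear system over $K$ has a fundamental solution in $K$.

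From now on $d$ denotes the \emph{algebraic} differential, with values in the space $\Omega$ of K\"ahler differentials of $K$ over $\bbC$. Elements of $K$ have linearly independent differentials exactly if they are algebraically independent. Let $\Omega_c\subset\Omega$ consist of the forms that vanish on all $\partial_i$. For an analytic map $\phi$ on $B$ and a holomorphic function $f$, or a real analytic one if $\phi$ is real, the \emph{contact form}
\begin{equation}\label{eq:contact}
 \theta(f,\phi)=d(f\circ\phi)-\sum_l(\partial_lf\circ\phi)\,d\phi_l
\end{equation}
belongs to $\Omega_c$. It obeys the Leibniz rule in $f$, vanishes for rational $f$, and satisfies
\begin{equation}\label{eq:dcontact}
 d\theta(f,\phi)=-\sum_l\theta(\partial_lf,\phi)\wedge d\phi_l\,.
\end{equation}

\paragraph{A Lie algebra.} The Lie derivatives $\nabla_i=\iota_{\partial_i}d$ define an integrable connection on $\Omega_c$. Let $W$ be the complex vector space of flat elements. As usual, flat elements independent over $\bbC$ are independent over $K$. By the choice of $K$, every finite-dimensional $\nabla$-stable subspace has a flat basis.

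For $\alpha\in W$, the form $d\alpha$ is killed by all contractions and Lie derivatives along the $\partial_i$. Write $d\alpha=\sum\beta_j\wedge\gamma_j$ with independent $\beta_j,\gamma_j\in\Omega_c$. Their span is then $\nabla$-stable, and in a flat basis $d\alpha$ has constant coefficients. Hence $dW\subset\Lambda^2_\bbC W$. Since $d^2=0$, the full dual $\fh=W^*$ is a Lie algebra with
\begin{equation}
 \alpha([X,X'])=-d\alpha(X,X')\,.
\end{equation}
It acts on $W$ by $X\cdot\alpha=\iota_Xd\alpha$. The annihilator $U^\perp\subset\fh$ of a submodule $U\subset W$ is an ideal.

Following \cite{BCFN}, consider the $\fg$-valued form
\begin{equation}
 \Theta=Y^{-1}(dY-AY)\,,\qquad d\Theta=-\Theta\wedge\Theta\,.
\end{equation}
Its entries lie in $\Omega_c$ and are flat by the second equation. Let $W_\tau\subset W$ be their span. Because $Y$ is generic, $\dim W_\tau=\dim\fg$. Thus $\pi(X)=\Theta(X)$ is a surjective homomorphism $\pi:\fh\to\fg$, and $W_\tau\cong\fg^*$ is a simple submodule. For any subspace $U\subset W$, linear algebra gives
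\begin{equation}\label{eq:dual}
 U\cap W_\tau=0\quad\Longleftrightarrow\quad\pi(U^\perp)=\fg\,.
\end{equation}

\paragraph{Negligible forms.} If two submodules $U,U'$ satisfy \eqref{eq:dual}, then so does their sum. Indeed, $(U+U')^\perp$ contains $[U^\perp,U'^\perp]$, which maps onto $[\fg,\fg]=\fg$. This is the mechanism of the Goursat-Kolchin lemma \cite{Kol2}. Consequently there is a largest submodule $W_0$ with $W_0\cap W_\tau=0$. We call the elements of $\Omega_0=KW_0$ \emph{negligible}. Since they form a vector space, it will not matter how many functions a formula contains.

The entry $\tau_{ij}$ is a rational function of $Y$ and is transcendental over $\bbC(u,\bar u)$. So $\theta(\tau_{ij},u)$ is a non-zero element of $KW_\tau$, and
\begin{equation}\label{eq:obstruction}
 \theta(\tau_{ij},u)\ \text{ is not negligible.}
\end{equation}
We now show that systems with few unknowns, and systems with few variables, only produce negligible forms.

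\paragraph{Few unknowns.} Let $r\ge2$. Every proper subalgebra of $\fg$ has codimension at least $2r-1$. To see this, recall that a maximal subalgebra is parabolic or semisimple \cite[chapter VIII, \S10]{Bou}. The maximal parabolics have codimension $2k(r-k)+k(k+1)/2\ge2r-1$, with $1\le k\le r$. A proper semisimple subalgebra of codimension $c$ acts faithfully and orthogonally on its Killing complement. Then $r(2r+1)\le c(c+1)/2$, so $c\ge2r$. Moreover, by Levi's theorem $\fg$ is not a subquotient of $\mathfrak{gl}(m)$ for $m<2r$.

\begin{lemma}\label{lem:unknowns}
Let $\theta_1,\dots,\theta_m\in\Omega_c$ with $m\le2r-2$, and let $V=\Omega_0+\sum_jK\theta_j$. If all $d\theta_j$ lie in $V\wedge\Omega$, then all $\theta_j$ are negligible.
\end{lemma}

\begin{proof}
The hypothesis gives $\nabla_i\theta_j\in V$. The $\theta_j$ and finitely many elements of $W_0$ therefore span a $\nabla$-stable space. Hence $V=KU$, with $W_0\subset U\subset W$ and $\dim U/W_0\le m$. As $W_0$ is a submodule, $dW_0\subset\Lambda^2W_0$, and so $dV\subset V\wedge\Omega$. This means that $\fb_0=U^\perp$ is a subalgebra. It has codimension at most $m$ in the ideal $\fa=W_0^\perp$. Since $\pi(\fa)=\fg$, the codimension bound gives $\pi(\fb_0)=\fg$.

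Let $\fb'$ be the kernel of the action of $\fb_0$ on $\fa/\fb_0$. Its image is an ideal of $\fg$. This image is not zero, since $\fg$ is not a subquotient of $\mathfrak{gl}(m)$. Thus $\pi(\fb')=\fg$.

Now set $U_0=U$ and $U_{k+1}=U_k+\fh\cdot U_k$. The annihilators form the usual filtration of a transitive Lie algebra \cite{GS},
\begin{equation}
 \fb_{k+1}=U_{k+1}^\perp=\{X\in\fb_k\,:\,[\fh,X]\subset\fb_k\}\,,
\end{equation}
and the Jacobi identity gives $[\fb_j,\fb_k]\subset\fb_{j+k}$ by induction. It also gives $[\fh,[\fb',\fb']]\subset[\fa,\fb']\subset\fb_0$, so that $[\fb',\fb']\subset\fb_1$. Since $\fg$ is perfect, we find $\pi(\fb_1)=\fg$, and then $\pi(\fb_k)=\fg$ for all $k$. By \eqref{eq:dual} the submodule $\bigcup_kU_k$ meets $W_\tau$ trivially. It is therefore contained in $W_0$.
\end{proof}

\paragraph{Few variables.} The next lemma expresses that the periods depend on all $r$ moduli in an essential way.

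\begin{lemma}\label{lem:variables}
Let $\phi$ have fewer than $r$ non-constant components. Let $V$ be a finite-dimensional $\nabla$-stable space spanned by forms $\theta(f,\phi)$ with $f$ holomorphic. Then $V\subset\Omega_0$.
\end{lemma}

\begin{proof}
There is a derivation $\partial=\sum b_i\partial_i$, with $b_i\in K$, that kills $\phi$ but not all $u_k$. Let $K'$ be its kernel and $W'=W\cap K\,dK'$. Since $V\subset K\,dK'$ has a flat basis, $V\subset KW'$.

Write $\alpha\in W'$ as $\sum a_j\,dm_j$ with algebraically independent $m_j\in K'$. Flatness gives $0=\iota_\partial d\alpha=\sum(\partial a_j)\,dm_j$, so $a_j\in K'$. Then $d\alpha\in\Lambda^2(K\,dK')$, which shows that $W'$ is a submodule. As $W_\tau$ is simple, either $W'\subset W_0$ and we are done, or $W_\tau\subset W'$.

In the second case the entries of $\Theta$ lie in $K\,dk$ for a subfield $k\subset K'$ that is finitely generated over $\bbC$. The inclusion $k\subset k(u,Y)$ comes from a dominant morphism of complex varieties, and $\Theta$ vanishes on its general fiber. On this fiber $u$ is not locally constant, because $\partial$ kills every element algebraic over $k$. We obtain a smooth irreducible algebraic curve $Z$, with a non-constant map $u:Z\to\cM$, on which $Y$ is a single-valued fundamental solution of the Gauss-Manin system. The monodromy along $Z$ is thus trivial, and $\tau$ maps $Z$ holomorphically to the Siegel space. This space is biholomorphic to a bounded domain, while $Z$ is a punctured compact Riemann surface. So $\tau$ is constant on $Z$. By Torelli's theorem this contradicts lemma~\ref{lem:geom}(b).
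\end{proof}

\subsection{Growth with the rank}

Let $r\ge2$. Call a coordinate $z_l$ of a chain \eqref{eq:chain} \emph{heavy} if at least $2r-1$ of the polynomials $G_{kl}$ are non-constant, and \emph{light} otherwise. Call the chain \emph{sparse} if it has fewer than $r$ heavy coordinates. Below we repeatedly replace $B$ by smaller boxes, and negligibility is asserted for every base point in the smaller box.

\paragraph{Sparse chains.} Formulas can take limits towards the punctures of a cell, so we have to include boundary values. A \emph{monomial chart} is a map $z=\psi(t)$ that is the identity in the disc coordinates and an invertible monomial substitution in the logarithmic ones, together with a polydisc $U$ such that $\psi(U^*)\subset\cC^\delta$. Here $U^*$ is the part of $U$ where no logarithmic $t_i$ vanishes. Being bounded, the functions $F_k\circ\psi$ extend holomorphically to $U$.

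\begin{lemma}\label{lem:sparse}
Consider a sparse chain, a monomial chart, and an analytic map $t:B\to U$. After shrinking $B$, all derivatives of all $F_k\circ\psi$, including those of order zero, have negligible contact forms along $t$.
\end{lemma}

\begin{proof}
Shrink $B$ until each logarithmic component of $t$ vanishes either identically or nowhere. Let $t_I$ denote the coordinates of the first kind and $t'$ all others. Expand
\begin{equation}
 F_k\circ\psi=\sum_\alpha F_{\alpha k}\,,\qquad F_{\alpha k}=f_{\alpha k}(t')\,t_I^\alpha\,.
\end{equation}
We must treat the derivatives of the $f_{\alpha k}$ along $t'$. Let $\phi$ be obtained by setting all components $t_I$ equal to $1$ and applying $\psi$, and regard the $F_{\alpha k}$ as functions of $z$ near $\phi$. Contact forms are invariant under the birational substitution $\psi$. By the Leibniz rule it is thus enough to show that $\phi$ is \emph{good}, meaning that all derivatives of all $F_{\alpha k}$ have negligible contact forms along $\phi$.

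The operators $D_l$ preserve the degree in each coordinate $t_I$. Expanding \eqref{eq:chain}, we see that $D_lF_{\alpha k}$ is a polynomial in the $F_{\beta j}$ with $\beta\le\alpha$, and that it is constant if $G_{kl}$ is.

Let $z_l$ be light, and let $\phi^\flat$ arise from $\phi$ by freezing $\phi_l$ at its value at the base point. We claim that $\phi$ is good if $\phi^\flat$ is. Let $S$ be the set of $k$ for which $G_{kl}$ is non-constant, so that $|S|\le2r-2$.

For $k\notin S$, the function $F_{\alpha k}$ is locally the sum of a function independent of $z_l$ and a constant multiple of $z_l$ or $\log z_l$. The first summand and its derivatives have the same contact forms along $\phi$ and $\phi^\flat$. The contact form of $\log z_l$ is closed, and hence negligible by lemma~\ref{lem:unknowns}. This settles all derivatives of these $F_{\alpha k}$.

For $k\in S$ we use induction on $|\alpha|$ and put $\theta_k=\theta(F_{\alpha k},\phi)$. By the expanded chain equations, the contact forms of the first derivatives of $F_{\alpha k}$ lie in $\Omega_0+\sum_{j\in S}K\theta_j$. In view of \eqref{eq:dcontact}, lemma~\ref{lem:unknowns} shows that the $\theta_k$ are negligible. All higher derivatives are polynomials in the $F_{\beta j}$ with coefficients rational in $z$, so the claim follows.

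We may therefore freeze all light coordinates, one after the other. The resulting map has fewer than $r$ non-constant components. The contact forms of the $F_{\beta k}$ with $\beta\le\alpha$ span a finite-dimensional space, which is $\nabla$-stable by \eqref{eq:dcontact}. By lemma~\ref{lem:variables} the frozen map is good.
\end{proof}

\paragraph{Arbitrary formulas.} Using the theorems of section~\ref{sec:cited}, we extend this in appendix~\ref{app:def} from chains to everything they define.

\begin{proposition}\label{prop:def}
Let $f:B\to\bbR$ be analytic and defined by a formula of $\RLP$ in which all LN chains are sparse. After shrinking $B$, the contact form of $f$ along the identity map is negligible.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $N\ge3$. Any formula of $\RLP$ that defines an entry $\tau_{ij}$ on a non-empty open set, in any duality frame, contains an LN chain with at least $N-1$ coordinates $z_l$ for each of which at least $2N-3$ polynomials $G_{kl}$ are non-constant. Moreover
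\[
 (N-1)(2N-3)<\cF_N\le CN^2\,,
\]
with an absolute constant $C$.
\end{theorem}

\begin{proof}
If all chains were sparse, proposition~\ref{prop:def}, applied to the real and imaginary part of $\tau_{ij}$, would contradict \eqref{eq:obstruction}. This proves the first statement. Now take a definable map that assigns to each $u\in\cM$ the period matrix in some frame. It is continuous on some box. There are countably many frames, so by Baire's theorem it agrees with one holomorphic branch on a smaller box. Restricting to this box and projecting to one entry introduces no new chains. The lower bound thus follows from (F2). The upper bound is proposition~\ref{prop:upper}.
\end{proof}

In particular, the couplings cannot be defined from LN functions of at most $N-2$ variables and Pfaffian systems over them, however large a format is allowed.

\subsection{The rank one theory}

For $N=2$ the Picard-Fuchs equation takes the Legendre form in $z=(u_2+1)/2$. In any frame and normalization, the coupling is therefore a fixed M\"obius transform of a solution $\sigma$ of $\lambda(\sigma)=z$. Here $\lambda=\vartheta_2^4/(\vartheta_2^4+\vartheta_4^4)$ is the modular lambda function, with nome $q=e^{\pi i\sigma}$. It maps the quadrilateral
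\begin{equation}
 \mathcal Q=\big\{{\rm Im}\,\sigma>0,\ -1\le{\rm Re}\,\sigma<1,\ |\sigma+\tfrac12|\ge\tfrac12,\ |\sigma-\tfrac12|>\tfrac12\big\}
\end{equation}
bijectively onto $\bbC\setminus\{0,1\}$. Since a function and its inverse have the same graph, we may describe $\lambda$ on $\mathcal Q$.

\paragraph{A single chain.} The functions $X_i=q\partial_q\log\vartheta_i^4$ obey the classical relations $X_2-X_3=\vartheta_4^4$ and $X_3-X_4=\vartheta_2^4$, and Halphen's equation $2q\partial_qX_3=X_3X_2+X_3X_4-X_2X_4$ \cite{Hal}. For $(F_1,F_2,F_3)=(2\vartheta_2^4,2\vartheta_4^4,2X_3)$ these give
\begin{equation}
 q\partial_qF_1=\tfrac12F_1(F_3+F_2)\,,\quad q\partial_qF_2=\tfrac12F_2(F_3-F_1)\,,\quad q\partial_qF_3=\tfrac14(F_3^2+F_1F_2)\,.
\end{equation}
On $D_\circ(0.07)$ the $q$-series give $|\vartheta_{3,4}-1|<0.141$, $|\vartheta_2^4|<1.2$ and $|X_3|<0.7$, so that $|F_k|<3.4$. The chain has format $\lceil2+3+6+2.5+3.4\rceil=17$. Hence $F_1$ and $F_2$ have LN-format $19$, and format $32$ in $\RLP$.

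\paragraph{Global complexity.} The set $\mathcal Q$ is covered by at most twelve translates $\gamma\mathcal E$ of the closed standard fundamental domain $\mathcal E$ of $SL(2,\bbZ)$. For each of them $\lambda\circ\gamma=m_\gamma\circ\lambda$ with a M\"obius map $m_\gamma$. On $\mathcal E$ we have $|q|\le e^{-\pi\sqrt3/2}<0.07$. The graph is therefore defined by
\begin{equation}
\begin{split}
 \exists\,\sigma',q,\alpha,\beta:\quad&\big(\alpha=F_1(q)\wedge\beta=F_2(q)\big)\wedge\Big(\sigma\in\mathcal Q\wedge\sigma'\in\mathcal E\wedge q=e^{\pi i\sigma'}\\
 &\qquad\wedge\bigvee_\gamma\big[\sigma=\gamma\sigma'\wedge z=m_\gamma\big(\alpha/(\alpha+\beta)\big)\big]\Big)\,.
\end{split}
\end{equation}
The nome is rational in $e^{-\pi{\rm Im}\,\sigma'}$ and $\tan(\pi{\rm Re}\,\sigma'/2)$. The real exponential has format $4$, and the tangent on $(-1,1)$, which solves $\zeta'=1+\zeta^2$, has format $9$. Each square bracket needs fewer than $2^8$ real operations of format at most $4$, so the disjunction has format at most $16$. The other conditions, including the passage from $(z,\sigma)$ to $(u,\tau)$, need fewer than $2^9$ operations. The large bracket thus has format at most $25$. The two LN functions, two conjunctions and one block of quantifiers give
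\begin{equation}
 \cF_2\le32+1+1+1=35\,.
\end{equation}
The branch described here is holomorphic on a slit plane whose boundary contains all three singular points. The divergence observed in \cite{CEGP} is therefore a property of descriptions by one cell in the $u$-plane. The coupling in one frame has finite format, although our formula for it does use modular transformations.

\paragraph{Pfaffian functions do not suffice.} On a real slice the coupling has a Pfaffian description \cite{GSV}. The next result shows that the passage to LN functions in \cite{CEGP} could not have been avoided.

\begin{proposition}
On no non-empty open set is the $SU(2)$ coupling definable in the Pfaffian closure of the real field.
\end{proposition}

\begin{proof}
Apply section~\ref{sec:obstruction} to both $Y$ and $\bar Y$, obtaining $W_0$ and $\overline W_0$, and redefine $\Omega_0=K(W_0\cap\overline W_0)$. By uniqueness of the differential closure, complex conjugation extends to $K$, and it exchanges the two modules. In the absence of LN chains, appendix~\ref{app:def} uses only lemma~\ref{lem:unknowns}, for a single real form $\theta$. It suffices to prove this case.

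Since $Y$ and $\bar Y$ are algebraically independent, $\fh$ maps onto $\fg\oplus\fg$. The ideal $\fa=(W_0\cap\overline W_0)^\perp$ maps onto each summand, and hence onto the sum. The subalgebra $\fb_0$ has codimension at most one in $\fa$, so it maps onto at least one summand. As $\mathfrak{sl}(2)$ is not a subquotient of $\mathfrak{gl}(1)$, the rest of the proof of lemma~\ref{lem:unknowns} places $\theta$ in $KW_0$ or in $K\overline W_0$. Being real, $\theta$ lies in both.
\end{proof}

The same conclusion follows for $\lambda$ and for the $j$-function. Freitag \cite{Fre} proved that the real and imaginary parts of $j$ are not algebraic over a Pfaffian chain. The proposition also excludes definitions involving quantifiers.

\section{Conclusions}\label{sec:concl}

In this work we have determined how the complexity of pure $SU(N)$ Seiberg-Witten theory depends on the rank: the minimal format of its couplings lies between two constant multiples of $N^2$. The lower bound is local, so the whole Coulomb branch, with all of its degenerations, costs only a constant factor more than a small patch. A bound $\cF_N\le\cF_{\max}$ now has a definite consequence for the gauge group, namely $N<\frac32+\sqrt{\cF_{\max}/2}$.

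The two arguments have different ranges of validity. Proposition~\ref{prop:upper} holds for all hyperelliptic curves, and so applies equally to $SU(N)$ with fewer than $2N$ fundamental flavors, with the masses as additional variables. The lower bound uses the specific curve only through lemma~\ref{lem:geom}. It would be interesting to find the corresponding bounds for Calabi-Yau compactifications, in terms of the number of moduli and the monodromy group.

Let us end with the limits of these results. We have not computed the constant $C$, and we do not claim that $35$ is optimal. The exponent two refers to the format \eqref{eq:format}, whereas the first statement of theorem~\ref{thm:main} does not depend on any numerical convention. The conjectures of \cite{GPV} are phrased in terms of sharp o-minimality, which for $\RLP$ is itself a conjecture \cite{Bin,vV}. Transferring our lower bound to that setting will require a comparison of the two measures.

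\appendix

\section{A short chain for the connection coefficients}\label{app:chain}

In this appendix we prove lemma~\ref{lem:short}. We use two standard devices from algorithms on trees, namely precomputed shortcuts, cf.~\cite{AS}, and centroid decomposition. Sums of $2^{O(n)}$ short functions and products of $O(1)$ short functions are short. Constant members of $\cG$ are omitted.

\paragraph{Shortcuts.} Let $\ell=\lceil n^{1/4}\rceil$. Choosing its digits in base $\ell$ successively, we find an integer $k_0$ such that, for $0\le i\le3$, at most $3n/\ell^i$ vertices have depth congruent to $k_0$ modulo $\ell^i$. A \emph{jump} is a path that starts at such a vertex and goes up by $j\ell^i$ steps, with $1\le j\le\ell$. The total length of all jumps is at most $12n\ell^2$.

Every upward path is a concatenation of at most seven jumps. Indeed, for each $i=1,2,3$, cut it at the first and the last vertex of depth congruent to $k_0$ modulo $\ell^i$, if there are any. It follows that each $p_{vw}$ and $t_{vw}$ is a polynomial of bounded degree and norm in $O(1)$ of the functions $\gamma\in\{p,t\}$ that belong to jumps.

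Put $\hat\gamma=(\gamma-\gamma^0)/\rho_1$, where $\rho_1=2^{-c_2n}$ and $c_2$ is fixed in the next paragraph. The $\gamma$ have degree and norm $O(n)$ in the variables. For $c_0$ sufficiently large compared with $c_2$ we thus have $|\hat\gamma|\le1$ on $\Delta$. We include in $\cG$ the variables $s_w$ and the powers
\begin{equation}
 \hat\gamma^{\,j\ell^i}\,,\qquad 1\le j\le\ell\,,\quad0\le i\le3\,.
\end{equation}
Their weight is $O(n\ell^3)=O(n^{7/4})$. Any polynomial of degree $O(n)$ and norm $2^{O(n)}$ in $O(1)$ of the $\hat\gamma$ is now short. If $w'\neq v$ lies on the path from $w$ to $v$ and has parent $w''$, then
\begin{equation}
 \frac{\partial p_{vw}}{\partial\xi_{w'}}=t_{vw''}\,,\qquad
 \frac{\partial}{\partial s_{w'}}(p_{vw},t_{vw})=2s_{w'}t_{vw''}\,(p_{w'w},t_{w'w})\,.
\end{equation}
So all $p_{vw}$, $t_{vw}$, $h_{ab}$, and the members of $\cG$ introduced so far, have short derivatives. It remains to make the $1/h_{ab}$ short.

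\paragraph{Many inverses from one.} Let $A$ be a set of $m$ leaves at or below a vertex $w$. Let $b$ be a leaf that is not at or below $w$, and put $v=w\vee b$. For $a\in A$ we have
\begin{equation}
 h_{ba}=\chi\,(X-Z\,p_{wa})\,,\qquad X=\frac{p_{vb}-p_{vw}}{\chi}\,,\qquad Z=\frac{t_{vw}}{\chi}\,,
\end{equation}
with the constant $\chi=p_{vb}^0-p_{vw}^0$. From \eqref{eq:sep} we get $|\chi|\ge0.94\cdot101^{-n}$ and $|Z^0|\le1/94$. Choose $c_2$ so large that $X$, $Z$ and $p_{wa}$ have norm at most $4$ as polynomials in the $\hat\gamma$, and that $|X-Zp_{wa}-1|\le1/2$ whenever all $|\hat\gamma|\le1$.

We add to $\cG$ the functions $q_1,\dots,q_m$ and $J_b$ defined by
\begin{equation}
 \prod_{a\in A}(\zeta-p_{wa})=\sum_{i=0}^mq_i\,\zeta^{m-i}\,,\qquad J_b=\prod_{a\in A}(X-Zp_{wa})^{-1}\,.
\end{equation}
They are bounded by $2^{O(n)}$. The quotient of the first polynomial by $\zeta-p_{wa}$ has the short coefficients $q_k^{(a)}=\sum_{i\le k}q_i\,p_{wa}^{k-i}$. Therefore the following functions are short, for any partial derivative $\partial$:
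\begin{equation}
\begin{gathered}
 \frac1{h_{ba}}=\frac{J_b}{\chi}\sum_{k=0}^{m-1}q_k^{(a)}X^{m-1-k}Z^k\,,\\
 \partial q_i=-\sum_{a\in A}q_{i-1}^{(a)}\,\partial p_{wa}\,,\qquad
 \partial J_b=-J_b\sum_{a\in A}\frac{\partial h_{ba}}{h_{ba}}\,.
\end{gathered}
\end{equation}
The $q_i$ do not depend on $b$. If $b$ ranges over a set $A'$, then $|A|+|A'|$ new functions take care of all pairs in $A\times A'$.

\paragraph{Covering all pairs.} Let $S$ be a connected set of $m$ vertices of $T$. Choose a vertex $v\in S$ whose removal leaves components of size at most $m/2$. Let $S_0$ be the component above $v$, if there is one. Let $S_1,S_2,\dots$ be those below $v$, with top vertices $w_i$ and sizes $m_1\ge m_2\ge\cdots$. We apply the previous construction to the leaves of $T$ in $S$ as follows.
\begin{itemize}
\item Take $w=v$, with $A$ the leaves in $S\setminus S_0$ and $A'$ those in $S_0$. This adds at most $m$ functions of at most $2m$ variables each.
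\item For each $i\ge1$ take $w=w_i$, with $A$ the leaves in $S_i$ and $A'$ those in the $S_j$ with $j>i$. This adds at most $m$ functions of at most $4m_i$ variables each.
\end{itemize}
The added weight is at most $6m^2$, and only pairs inside one component remain. We start with $S=T$ and continue recursively in the components. Their squared sizes sum to at most $m^2/2$, so the total added weight is at most $12(3n)^2$. Each pair is treated in a single step, and the degrees do not accumulate. This proves lemma~\ref{lem:short}.

\section{From chains to definable sets}\label{app:def}

In this appendix we prove proposition~\ref{prop:def}. We first place the chains of a formula in a structure $\cR$ as in section~\ref{sec:cited}. We then treat the sets definable in $\cR$ and in $\cP(\cR)$.

\subsection{Monomial charts}

That LN functions are definable from restricted analytic functions is known \cite{BN,Bin}. We need a version that retains the differential equations.

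\begin{lemma}\label{lem:charts}
An LN cell $\cC$ with extension $\cC^\delta$ has finitely many monomial charts $(\psi,U)$, and relatively compact polydiscs $U'\subset U$, such that the sets $\psi(U'^*)$ cover $\cC$.
\end{lemma}

\begin{proof}
We use induction on the number of coordinates. For a disc fiber take products. Now consider a fiber $|\varrho_1|<|z|<|\varrho_2|$, omitting $\varrho_1$ for a punctured disc, and a chart of the base with coordinates $t$. The radii extend to $U$ and have no zeros on $U^*$. So they are units times monomials $t^{\alpha_1},t^{\alpha_2}$. On the part $Z$ of the cell over $U'^*$, the monomials $t_i$, $t^{\alpha_1}/z$ and $z/t^{\alpha_2}$ are bounded.

Choose a complete non-singular fan for the logarithmic coordinates, such that the exponent of each of these monomials has a fixed sign on each cone \cite[section 2.6]{Ful}. The maximal cones give finitely many monomial coordinate systems whose closed unit polydiscs cover the torus. In each system, every listed monomial or its inverse is a polynomial. At a point in the closure of $Z$ the monomial itself is then holomorphic, since it is bounded on $Z$.

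Near such a point $t$, $\varrho_1/z$ and $z/\varrho_2$ are thus holomorphic. At the point, $t$ lies in $\overline{U'}$ and both ratios have modulus at most one. A small polydisc around it is therefore a monomial chart. Compactness gives a finite cover.
\end{proof}

Given a formula as in proposition~\ref{prop:def}, apply this lemma to all of its chains. Let $\Phi$ consist of the real and imaginary parts of the $F_k\circ\psi$ and all their partial derivatives, on finitely many compact boxes in $U$ that cover $U'$. By induction on the length of the cells, the resulting structure $\cR$ defines all cells and chains of the formula. Hence $f$ is definable in $\cP(\cR)$.

The complex conjugate of a sparse chain is a sparse chain in the conjugate variables. By lemma~\ref{lem:sparse}, a member of $\Phi$ and all its derivatives therefore have negligible contact forms along any real analytic map into its box, after one shrinking of $B$.

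\subsection{Sets definable from sparse chains}

Let $S\subset\bbR^m$ be a $C^1$ manifold and $\phi:B\to S$ an analytic map along which the tangent space varies analytically. The \emph{conormal forms} of $S$ along $\phi$ are the forms $\sum\nu_i\,d\phi_i$ for which $\nu\in K^m$ annihilates this tangent space. They lie in $\Omega_c$.

On a smaller box $\phi$ is globally subanalytic. Its compositions with $\cR$-definable maps, and its lifts obtained by definable choice, are then analytic on a still smaller box. We use this without further comment.

\begin{lemma}\label{lem:conormal}
If $S$ is definable in $\cR$, its conormal forms along $\phi$ are negligible after shrinking $B$.
\end{lemma}

\begin{proof}
We follow the desingularization argument familiar from \cite{Wil}. By Gabrielov's theorem, $\phi$ lifts on a smaller box to an analytic map $\tilde\phi$ into a set \eqref{eq:basic} that projects into $S$. Let $\mathcal B$ be the algebra generated by the coordinates, the members of $\Phi$ appearing in \eqref{eq:basic}, and all their derivatives. After shrinking, $\theta(h,\tilde\phi)$ is negligible for all $h\in\mathcal B$.

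Let $\mathcal I\subset\mathcal B$ be the ideal of functions that vanish along $\tilde\phi$. Choose a maximal list $b_1,\dots,b_k\in\mathcal I$ whose gradients are generically independent along $\tilde\phi$, and shrink $B$ so that one $k\times k$ minor has no zeros there. Near $\tilde\phi$ the equations $b_j=0$ define a manifold $Z$. By Cramer's rule its tangent spaces are spanned by vector fields with coefficients in $\mathcal B$ that kill the $b_j$. By maximality these vector fields preserve $\mathcal I$. Every element of $\mathcal I$ thus vanishes to infinite order on $Z$ at the points of $\tilde\phi$, and hence on $Z$ near these points.

It follows that $Z$ lies locally in the set \eqref{eq:basic} and projects into $S$. The conormal forms of $S$ are therefore conormal forms of $Z$. The latter are spanned by
$\sum_i(\partial_ib_j\circ\tilde\phi)\,d\tilde\phi_i=-\theta(b_j,\tilde\phi)$, which are negligible.
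\end{proof}

\subsection{The Pfaffian closure}

By the theorem of Lion and Speissegger, the graph of $f$ is a finite union of projections of sets $S\cap V_k$ as in \eqref{eq:nested}. By definable choice and analytic cell decomposition, the map $u\mapsto(u,f(u))$ lifts on a smaller box to an analytic map $\phi$ into one of these sets.

\paragraph{The leaves.} We show by induction on $j$ that the conormal forms of $V_j$ along $\phi$ are negligible after shrinking. For $j=0$ this is lemma~\ref{lem:conormal}. For $j\ge1$, let $\nu$ be a local $\cR$-definable $C^1$ unit normal to $\mathcal D_j$ inside $\mathcal D_{j-1}$. The conormal forms of $V_j$ are spanned by those of $V_{j-1}$ and by the real form
\begin{equation}
 \theta=\sum_i(\nu_i\circ\phi)\,d\phi_i\,.
\end{equation}
Work modulo $\Omega_0+K\theta$. Then the vector $d\phi$ is tangent to $V_j$. Lemma~\ref{lem:conormal}, applied to the graph of $\nu$, shows that $d(\nu_i\circ\phi)$ is the ordinary derivative of $\nu_i$ evaluated on $d\phi$. Hence $d\theta=\sum_id(\nu_i\circ\phi)\wedge d\phi_i$ reduces to the ordinary exterior derivative of the one-form $\nu|_{V_j}$, evaluated on $d\phi$. This vanishes, because $\nu|_{V_j}=0$. Thus $d\theta\in(\Omega_0+K\theta)\wedge\Omega$, and $\theta$ is negligible by lemma~\ref{lem:unknowns} with $m=1$.

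\paragraph{The graph.} Partition $S\cap V_0$ into finitely many $\cR$-definable $C^2$ cells $Z$ on each of which $\mathcal D_k\cap TZ$ has constant dimension. Shrink $B$ so that $\phi$ takes values in one of them. Every vector of $\mathcal D_k\cap TZ$ at a point of $\phi$ is the initial velocity of a curve in $Z$ tangent to $\mathcal D_k$. This curve stays in $V_k$ for a short time. Indeed, write $V_k$ locally as a graph; then the curve and the lift of its projection to $V_k$ solve the same ordinary differential equation with $C^1$ coefficients.

The curve thus lies in $S\cap V_k$ and projects into the graph of $f$. So every covector conormal to the graph annihilates $\mathcal D_k\cap TZ$, and is a sum of covectors conormal to $V_k$ and to $Z$. The corresponding forms are negligible, by the previous paragraph and by lemma~\ref{lem:conormal}. Since the contact form of $f$ is a conormal form of its graph, this proves proposition~\ref{prop:def}.

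\end{document}
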